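\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\Hol}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\Rea}{\mathcal R_T}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title[Reachable states of the heat equation]{Holomorphic extension and reachable states of the heat equation in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimension $n\ge 2$ balls are the only bounded domains where the states reachable by the heat equation from the boundary can be recognized by their holomorphic extension to a single complex domain. We then give a description of these states by sums of holomorphic functions, which is exact for $L^2$ controls in convex polytopes and holds in every domain up to an arbitrarily small change of the boundary.
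\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the final states of the heat equation controlled from the boundary. Given a bounded Lipschitz domain $\Omega\subset\R^n$, $T>0$ and $g$ in $L^2(\p\Omega\times(0,T))$, let $u_g$ be the solution of
\begin{equation}\label{heat}
\begin{cases}
\p_tu-\Delta u=0,\ &\text{in}\ \Omega\times(0,T],\\
u=g,\ &\text{on}\ \p\Omega\times(0,T),\\
u(0)=0,\ &\text{in}\ \Omega,
\end{cases}
\end{equation}
where the boundary values are nontangential limits and the nontangential maximal function is in $L^2$ \cite{FS,Brown}. The \emph{reachable space} is
\[
\Rea(\Omega)=\{u_g(\cdot,T): g\in L^2(\p\Omega\times(0,T))\}.
\]
The problem of describing it goes back to Fattorini and Russell \cite{FR}.

We write $z=x+iy$ for points of $\C^n$, $z\cdot w=\sum z_jw_j$ and $z^2=z\cdot z$. Functions are complex valued, and $\Hol(S)$ is the space of functions holomorphic in a neighborhood of $S$. A function is \emph{caloric} in $U\times I$ if it is $C^\infty$ there and solves the heat equation. The heat kernel is $G(z,t)=(4\pi t)^{-n/2}e^{-z^2/4t}$. To an open set $U\subset\R^n$ we attach
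\[
\E(U)=\{x+iy:\ |y|<\dist(x,\R^n\setminus U)\}.
\]

When $\Omega$ is an interval, $\E(\Omega)$ is a square and $\Rea(\Omega)$ is its Bergman space \cite{HO}. For $n\ge2$, the best description we know of is due to Strohmaier and Waters \cite{StW}\footnote{The earlier work is reviewed in Section \ref{history}.}:

\vspace{0.1cm}
{\it In every bounded Lipschitz domain,
\begin{equation}\label{necessary}
\Rea(\Omega)\subset\Hol(\E(\Omega)),
\end{equation}
and $\E(\Omega)$ cannot be enlarged. If $\Omega$ is a ball, then also
\begin{equation}\label{converse}
\Hol\big(\overline{\E(\Omega)}\big)\subset\Rea(\Omega).
\end{equation}}

Two questions remain: whether \eqref{converse} holds in other domains, and what the exact reachable space is. To our knowledge, when $n\ge2$ the first has not been decided for any bounded domain other than a ball, and the second has not been answered for any bounded domain. We settle the first for all domains and the second for all convex polytopes.

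A related idea appears in work of Escauriaza, Montaner and Zhang \cite{EMZ}. They prove that solutions of second order parabolic equations with analytic coefficients and zero lateral data satisfy
\begin{equation}\label{emz}
|\p_x^\alpha u(x,t)|\le e^{1/\rho t}\rho^{-1-|\alpha|}|\alpha|!\,\|u\|_{L^2(\Omega\times(0,1))},\quad 0<t\le1.
\end{equation}
Thus the radius of analyticity need not shrink as $t\to0$, provided that one accepts a constant $e^{C/t}$. They keep track of this constant with $L^2$ norms weighted by $t^pe^{-\theta/t}$ over the whole time interval. For the Laplacian the exchange between radius and constant is explicit, and it comes down to the inequalities
\begin{equation}\label{key}
L\mu-t\mu^2\le \frac{L^2}{4t},\qquad t^{-\beta}e^{-\theta/t}\le\Big(\frac{\beta}{e\theta}\Big)^{\beta},\quad\text{for}\ L,t,\beta,\theta>0,\ \mu\ge 0.
\end{equation}

We apply the first inequality to the adjoint equation. Since a fixed radius is gained instantly, that equation can be started from an analytic functional located at a fixed distance from $\R^n$, even outside $\E(\Omega)$, at the price of a solution of size $e^{C/t}$. We show that, unless $\Omega$ is a ball, the functional can be chosen so that this large solution stays bounded near $\p\Omega$. This gives necessary conditions for reachability which do not follow from \eqref{necessary}, and our main result.

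\begin{theorem}\label{T:rigidity}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded connected open set which is not a ball, and let $r$ be the radius of a largest ball contained in $\Omega$. Then there are $\e>0$ and a bounded holomorphic function $f$ in the tube $\{|y|<r+\e\}$ with the following property: for no $T>0$ is there a caloric function $u$ in $\Omega\times(0,T]$ with $u(\cdot,T)=f$ in $\Omega$.
\end{theorem}

\begin{remark}\label{R:1}
No condition is imposed on $u$ near $\p\Omega$ or near $t=0$, so the obstruction does not depend on the class of controls or on the initial state. The closure of $\E(\Omega)$ lies in $\{|y|\le r\}$. Hence \eqref{converse} holds if and only if $\Omega$ is a ball. Changing the complex domain does not help: if $\Omega$ is Lipschitz and not a ball, no connected open set $D\subset\C^n$ containing $\Omega$ satisfies $\Hol(\overline D)\subset\Rea(\Omega)\subset\Hol(D)$. We check this at the end of Section \ref{proof1}.
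\end{remark}

The correct description uses sums of functions holomorphic in different domains. For the half-space $H=\{x_n>0\}$ we have $\E(H)=\{|y|<x_n\}$. Let $m$ be the least integer larger than $(n-3)/4$, and put $\mathcal Df=\frac12\p_{z_n}(f/z_n)$. We denote by $\A(H)$ the space of holomorphic functions in $\E(H)$ such that
\begin{equation}\label{norm}
\|f\|_{\A(H)}^2=\int_{\E(H)}|\mathcal D^mf|^2\,(x_n^2-|y|^2)^{2m-\frac{n-1}2}\,dx\,dy<\infty
\end{equation}
and $f(z',\tau)/\tau\to0$ as $\tau\to+\infty$, for each $z'\in\C^{n-1}$. For other half-spaces, $\A(H)$ is defined by a rigid motion.

\begin{theorem}\label{T:polytope}
Let $n\ge2$ and let $\Omega=H_1\cap\dots\cap H_J$ be a nonempty bounded intersection of open half-spaces. Then, for every $T>0$,
\[
\Rea(\Omega)=\{(f_1+\dots+f_J)|_\Omega:\ f_j\in\A(H_j)\}.
\]
\end{theorem}

\begin{remark}
For $n=2$ we have $m=0$, and $\A(H)$ is the Bergman space of $\E(H)$ with weight $(x_2^2-|y|^2)^{-1/2}$. Although $\E(\Omega)=\bigcap\E(H_j)$, Theorem \ref{T:rigidity} shows that the sum in Theorem \ref{T:polytope} never contains $\Hol(\overline{\E(\Omega)})$. The separation of singularities proved in \cite{HO} for $n=1$ therefore fails for every convex polytope in higher dimensions.
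\end{remark}

For general domains we replace half-spaces by exteriors of balls. If $B$ is the closed ball with center $q$ and radius $r>0$, then $\E(\R^n\setminus B)$ is the cone $\{|y|+r<|x-q|\}$.

\begin{theorem}\label{T:general}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded open set and let $T>0$. For a function $f$ on $\Omega$ the following are equivalent:
\begin{enumerate}
\item[(i)] There are an open set $U\supset\overline\Omega$ and a caloric function $u$ in $U\times[0,T]$ with $u(\cdot,T)=f$ in $\Omega$.
\item[(ii)] There are closed balls $B_1,\dots,B_J$ disjoint from $\overline\Omega$ and bounded holomorphic functions $f_j$ in $\E(\R^n\setminus B_j)$ with $f=f_1+\dots+f_J$ in $\Omega$.
\end{enumerate}
In particular, if $\Omega$ is a Lipschitz domain, all the sums in {\rm(ii)} belong to $\Rea(\Omega)$, and every element of $\Rea(\Omega)$ satisfies {\rm(ii)} on each open set $\Omega'\Subset\Omega$.
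\end{theorem}

\begin{remark}
Theorem \ref{T:general} has the same precision as the pair \eqref{necessary}, \eqref{converse} has for a ball. We do not identify the exact space for $L^2$ controls when the boundary is curved.
\end{remark}

Theorem \ref{T:rigidity} is proved in Section \ref{proof1}, and Theorems \ref{T:polytope} and \ref{T:general} in Section \ref{description}. Section \ref{history} discusses earlier work and the origin of the tools. Three auxiliary lemmas are collected in Section \ref{appendix}.

\section{Proof of Theorem \ref{T:rigidity}}\label{proof1}
We write $\zeta=\eta+i\xi$, with $\eta,\xi\in\R^n$, for the dual variable. The letter $N$ denotes constants which may change from line to line. We first construct a plurisubharmonic function, then turn it into solutions of the adjoint equation, and finally test a reachable state against them.

The function $h$ in the next lemma is the support function of the convex hull of the closed unit ball and the point $(1+a)e_1$.

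\begin{lemma}\label{L:psh}
Let $a>0$ and $h(\eta)=\max\{|\eta|,(1+a)\eta_1\}$. There is a Lipschitz plurisubharmonic function $\Psi$ on $\C^n$ such that
\[
\Psi(\eta+i\xi)=h(\eta)\ \text{when}\ |\xi|\le|\eta|,\qquad\text{and}\qquad\Psi(ie_1)>1.
\]
\end{lemma}
\begin{proof}
The convex function $\Psi_0=\max\{h(\eta),|\xi|\}$ has all these properties, except that $\Psi_0(ie_1)=1$. We raise it in a bounded region.

For $0<\gamma<1$ let $S=\{\tau\in\C:|\re\tau|\le\im\tau,\ \gamma\le\im\tau\le\gamma^{-1}\}$ and
\[
b(\tau)=\re\tau+\im\tau-\tfrac14\re\big((-i\tau)^{3/2}\big)-\tfrac14+\delta|\tau|^2 .
\]
On $S$ we have $\re((-i\tau)^{3/2})\ge\cos(3\pi/8)|\tau|^{3/2}$. Choosing first $\gamma$ and then $\delta>0$ small, we obtain $b<0$ on the three sides of $S$ given by $\im\tau=\gamma$, $\im\tau=\gamma^{-1}$ and $\re\tau=-\im\tau$. Also, $b(i)>0$ and $\Delta b=4\delta>0$.

Let $W=\{\zeta:|\eta|<|\xi|,\ \gamma<|\xi|<\gamma^{-1}\}$. Near $\overline W$ define
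\[
\hat\xi=\xi/|\xi|,\qquad\tau=\zeta\cdot\hat\xi=\eta\cdot\hat\xi+i|\xi|,\qquad\eta_\perp=\eta-(\eta\cdot\hat\xi)\hat\xi ,
\]
so that $\tau\in S$ when $\zeta\in\overline W$. For $M>0$ put
\[
\beta(\zeta)=b(\tau)-M\big(|\eta_\perp|^2+|\hat\xi-e_1|^2\big).
\]

{\it Behavior on $\p W$}: the compact sets $Z_M=\{\zeta\in\p W:\beta(\zeta)\ge0\}$ decrease as $M$ grows. A point in all of them has the form $\tau e_1$, with $\tau\in\p S$ and $b(\tau)\ge0$. This forces $\re\tau=\im\tau$, and then $h(\eta)=(1+a)|\xi|>|\xi|$. We can therefore fix $M$ so that $h(\eta)-|\xi|$ has a positive lower bound on $Z_M$. It follows that, for all small $c>0$,
\begin{equation}\label{glue}
|\xi|+c\beta<\Psi_0,\quad\text{on}\ \p W.
\end{equation}

{\it Behavior in $W$}: the Levi form of $|\xi|$ at a vector $v\in\C^n$ is
\[
\frac{|v|^2-|v\cdot\hat\xi|^2}{4|\xi|}.
\]
It is nonnegative and vanishes only for $v\in\C\hat\xi$. Along the complex line $s\mapsto\zeta+s\hat\xi$, with $s$ small, $\hat\xi$ and $\eta_\perp$ are constant and $\tau$ changes to $\tau+s$. The Levi form of $\beta$ at $v=\hat\xi$ is thus equal to $\delta>0$. By compactness of $\overline W\times\{|v|=1\}$, the function $|\xi|+c\beta$ is plurisubharmonic in $W$ for all small $c>0$.

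Fix such a $c$, satisfying also \eqref{glue}. Define $\Psi=\max\{\Psi_0,|\xi|+c\beta\}$ in $W$ and $\Psi=\Psi_0$ elsewhere. By \eqref{glue}, $\Psi=\Psi_0$ near $\p W$, so $\Psi$ is plurisubharmonic and Lipschitz. The set $\{|\xi|\le|\eta|\}$ does not meet $W$, and $\Psi(ie_1)\ge1+c\,b(i)>1$.
\end{proof}

Lemma \ref{L:adjoint} contains an exchange like the one behind \eqref{emz}. The number $L$ plays the role of the fixed radius. It enters the bound \eqref{inside} through the factor $e^{L^2/2t}$, but it does not affect the bound \eqref{outside}.

\begin{lemma}\label{L:adjoint}
Let $K\subset\R^n$ be a compact convex set with support function $h_K$, and let $d(x)=\dist(x,K)$. Assume that $F$ is entire and
\begin{equation}\label{growth}
|F(\zeta)|\le A(1+|\zeta|)^{3n}e^{h_K(\eta)+L(|\xi|-|\eta|)_+},\quad\text{in}\ \C^n.
\end{equation}
Then
\[
\phi(x,t)=(2\pi)^{-n}\int_{\R^n}F(i\xi)\,e^{-t|\xi|^2-i\xi\cdot x}\,d\xi
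\]
is caloric in $\R^n\times(0,\infty)$ and satisfies
\begin{gather}
\int_{\R^n}\phi(x,t)e^{i\xi\cdot x}\,dx=F(i\xi)e^{-t|\xi|^2},\label{moment}\\
|\phi(x,t)|\le NA(1+t^{-2n})e^{L^2/2t},\label{inside}\\
|\phi(x,t)|+|\nabla\phi(x,t)|\le N_\delta A\,e^{t-d(x)/2},\quad\text{when}\ d(x)\ge\delta>0,\label{outside}
\end{gather}
with $N=N(n)$ and $N_\delta=N_\delta(n,\delta)$.
\end{lemma}
\begin{proof}
By \eqref{growth} and Cauchy's estimates, $F(i\xi)e^{-t|\xi|^2}$ is a Schwartz function for $t>0$. Hence $\phi$ is caloric and \eqref{moment} holds. The bound \eqref{inside} follows from $L|\xi|-t|\xi|^2/2\le L^2/2t$, which is \eqref{key}.

Let $d=d(x)\ge\delta$, and choose a unit vector $\nu$ with $\nu\cdot x-h_K(\nu)=d$. The value $\phi(x,t)$ is the integral over $i\R^n$ of the closed form
\[
(2\pi i)^{-n}F(\zeta)\,e^{t\zeta^2-\zeta\cdot x}\,d\zeta_1\wedge\dots\wedge d\zeta_n.
\]
We deform $i\R^n$ through the surfaces
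\[
\zeta=\theta\langle\xi\rangle\nu+i\xi,\qquad\langle\xi\rangle=\sqrt{1+|\xi|^2},\quad0\le\theta\le1.
\]
Put $\mu=(|\xi|-\theta\langle\xi\rangle)_+$. On these surfaces $\re\zeta^2=\theta^2\langle\xi\rangle^2-|\xi|^2\le1-\mu^2$, and so
\begin{equation}\label{integrand}
|F(\zeta)e^{t\zeta^2-\zeta\cdot x}|\le NA\langle\xi\rangle^{3n}e^{-\theta\langle\xi\rangle d+L\mu-t\mu^2+t}.
\end{equation}
Since $\theta\langle\xi\rangle\ge|\xi|-\mu$, \eqref{key} bounds the exponent by $-d|\xi|+(L+d)^2/4t+t$. For fixed $x$ and $t$ the integrand thus decays exponentially in $\xi$, uniformly in $\theta$. By Stokes' theorem we may integrate over the surface $\theta=1$.

On that surface $\mu=0$ and the Jacobian $1-i\nu\cdot\nabla\langle\xi\rangle$ is bounded. The same deformation applies to $\nabla\phi$, with an extra factor $-\zeta$. From \eqref{integrand},
\[
|\phi(x,t)|+|\nabla\phi(x,t)|\le NAe^t\int_{\R^n}\langle\xi\rangle^{3n+1}e^{-\langle\xi\rangle d}\,d\xi ,
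\]
and \eqref{outside} follows because $\langle\xi\rangle d\ge d/2+\delta|\xi|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigidity}]
After a translation and a parabolic dilation, we may assume that $r=1$ and that $\Omega$ contains the open unit ball. As $\Omega$ is connected and different from this ball, it contains a point of the unit sphere. After a rotation, $e_1\in\Omega$.

Let $K_0$ be the convex hull of the closed unit ball and $(1+a)e_1$. For small $a>0$ the interior of $K_0$ lies in $\Omega$. Take $\Psi$ from Lemma \ref{L:psh}, and choose $0<\kappa<1$ and $\e>0$ with
\[
\kappa\Psi(ie_1)=1+2\e .
\]
Then $K=\kappa K_0$ is a compact subset of $\Omega$ and $h_K=\kappa h$. Fix $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$.

For $k=1,2,\dots$, the functions $\Psi_k(\zeta)=\kappa k\Psi(\zeta/k)$ are plurisubharmonic and have a common Lipschitz constant $L$. They equal $h_K(\eta)$ when $|\xi|\le|\eta|$. Therefore
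\[
\Psi_k(\zeta)\le h_K(\eta)+L(|\xi|-|\eta|)_+,\qquad\Psi_k(ike_1)=(1+2\e)k .
\]
Lemma \ref{L:hormander}, applied at the point $ike_1$, gives entire functions $F_k$ with
\[
F_k(ike_1)=e^{(1+2\e)k}
\]
which satisfy \eqref{growth} with $A=Nk^{3n}$. Here and below the constants do not depend on $k$. Let $\phi_k$ be the corresponding solutions in Lemma \ref{L:adjoint}, and define
\[
\Lambda_k(f)=k^{-3n}\int_\Omega\chi(x)f(x)\phi_k(x,k^{-2})\,dx .
\]

{\it The sequence $\Lambda_k(f)$ is bounded when $f$ is a final state}: let $u$ be caloric in $\Omega\times(0,T]$ with $u(\cdot,T)=f$. For $0\le s\le T/2$ put
\[
I(s)=\int_\Omega\chi(x)\,u(x,T-s)\,\phi_k(x,k^{-2}+s)\,dx .
\]
Then
\[
I'(s)=\int_\Omega\chi\,(u\Delta\phi_k-\phi_k\Delta u)\,dx=-\int_\Omega\nabla\chi\cdot(u\nabla\phi_k-\phi_k\nabla u)\,dx .
\]
The functions $u$ and $\nabla u$ are bounded on $\operatorname{supp}\chi\times[T/2,T]$, and $\nabla\chi$ vanishes near $K$. Hence $|I'(s)|\le Nk^{3n}$ by \eqref{outside}, and $|I(T/2)|\le Nk^{3n}$ by \eqref{inside}, with $N$ depending on $u$ and $T$. As $\Lambda_k(f)=k^{-3n}I(0)$, we get
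\begin{equation}\label{bounded}
\sup_k|\Lambda_k(f)|<\infty .
\end{equation}

{\it The functionals $\Lambda_k$ are not uniformly bounded}: let $X$ be the Banach space of bounded holomorphic functions in $\{|y|<1+\e\}$. Each $\Lambda_k$ is continuous on $X$, and $e^{ikz_1}$ has norm $e^{(1+\e)k}$. By \eqref{moment}, and by \eqref{outside} on the support of $1-\chi$,
\[
|\Lambda_k(e^{ikz_1})|\ge k^{-3n}e^{(1+2\e)k-1}-N .
\]
Thus $\|\Lambda_k\|_{X^*}\to\infty$. By the Banach--Steinhaus theorem there is $f$ in $X$ for which \eqref{bounded} fails. This $f$ is not a final state for any $T>0$.
\end{proof}

We finish with the last claim in Remark \ref{R:1}. By Theorem \ref{T:rigidity}, it suffices to show that $\Rea(\Omega)\subset\Hol(D)$ implies $D\subset\E(\Omega)$. This is the sharpness statement in \cite{StW}, and it can also be seen as follows. If $D\not\subset\E(\Omega)$, then, as $D$ is open and $\Omega$ is Lipschitz, there is $p\in\R^n\setminus\overline\Omega$ such that $\re(z-p)^2$ is negative somewhere in $D$. It is positive on $\Omega$, so it vanishes at some $z^0\in D$. The function $((z-p)^2-(z^0-p)^2)^{-1}$ is bounded in $\E(\R^n\setminus B)$ for every closed ball $B$ centered at $p$. It is reachable by Theorem \ref{T:general}, and it has no holomorphic extension to $D$.

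\section{Description of the reachable states}\label{description}
We begin with the half-space $H=\{x_n>0\}$, whose Poisson kernel for the heat equation is $P(x,s)=\frac{x_n}sG(x,s)$. We identify $\p H$ with $\R^{n-1}$ and define
\[
\T g(z)=\int_0^\infty\!\!\int_{\p H}P(z-p,s)\,g(p,s)\,dp\,ds,\qquad g\in L^2(\p H\times(0,\infty)).
\]
Here $s$ is the time that remains until the final instant. In the next lemma we measure the holomorphic extension with the weight $e^{-|y'|^2/2s}$ and integrate over all times. This resembles the weight of \cite{EMZ} with $\theta=|y'|^2/2$, and in the half-space it produces an identity.

\begin{lemma}\label{L:half}
The operator $\T$ maps $L^2(\p H\times(0,\infty))$ onto $\A(H)$, and there is $c_n>0$ such that $\|\T g\|_{\A(H)}=c_n\|g\|_{L^2}$.
\end{lemma}
\begin{proof}
Put $\varrho=x_n^2-|y|^2$ and $\alpha=2m-\frac{n-1}2>-1$. For $z\in\E(H)$ we have $\re(z-p)^2=|x'-p|^2+\varrho$. By the Cauchy--Schwarz inequality, $\T g$ is holomorphic in $\E(H)$ and
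\begin{equation}\label{pointwise}
|\T g(z)|\le N|z_n|\,\varrho^{-\frac{n+3}4}\|g\|_{L^2}.
\end{equation}
In particular, $\T g(z',\tau)/\tau\to0$ as $\tau\to+\infty$.

The change of variable $w=z_n^2$ maps $\E(H)$ biholomorphically onto the tube $\Pi=\{(z',w):\re w>|y'|^2\}$, and $\varrho=\re w-|y'|^2$. Write $f(z)=z_nF(z',z_n^2)$. Then $\mathcal D^mf=z_n\p_w^mF$, and the real Jacobian of the change of variable is $4|z_n|^2$. Therefore
\begin{equation}\label{tubenorm}
\|f\|^2_{\A(H)}=\frac14\int_\Pi|\p_w^mF|^2\varrho^\alpha\,dV .
\end{equation}

Suppose that, with $\xi\in\R^{n-1}$ and $\lambda\in\R$,
\begin{equation}\label{laplace}
\p_w^mF(z',w)=(2\pi)^{-\frac{n-1}2}\iint e^{iz'\cdot\xi-\lambda w}\,Q(\xi,\lambda)\,d\xi\,d\lambda .
\end{equation}
Plancherel's theorem in $(x',\im w)$ turns \eqref{tubenorm} into
\begin{equation}\label{plancherel}
\|f\|^2_{\A(H)}=\frac\pi2\iint|Q(\xi,\lambda)|^2\,\omega(\xi,\lambda)\,d\xi\,d\lambda,
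\end{equation}
where
\[
\omega(\xi,\lambda)=\int_{\R^{n-1}}\int_0^\infty e^{-2y'\cdot\xi-2\lambda(\varrho+|y'|^2)}\varrho^\alpha\,d\varrho\,dy'=
\begin{cases}
c\,\lambda^{-2m-1}e^{|\xi|^2/2\lambda},&\lambda>0,\\
+\infty,&\lambda\le0,
\end{cases}
\]
and $c>0$ depends only on $n$.

Now let $f=\T g$, and let $\hat g$ be the unitary Fourier transform of $g$ in $p$. Then
\[
F(z',w)=(2\pi)^{-\frac{n-1}2}\int_0^\infty\!\!\int_{\R^{n-1}}(4\pi)^{-\frac12}s^{-\frac32}e^{iz'\cdot\xi-s|\xi|^2-w/4s}\,\hat g(\xi,s)\,d\xi\,ds .
\]
Setting $\lambda=1/4s$, we obtain \eqref{laplace} with $Q=0$ for $\lambda\le0$ and
\begin{equation}\label{Q}
Q(\xi,\lambda)=(-\lambda)^m(\pi\lambda)^{-\frac12}e^{-|\xi|^2/4\lambda}\,\hat g(\xi,1/4\lambda),\quad\text{for}\ \lambda>0.
\end{equation}
The exponential factors in \eqref{plancherel} cancel, and $|Q|^2\omega$ is a constant multiple of $\lambda^{-2}|\hat g|^2$. Since $|ds|=d\lambda/4\lambda^2$, the identity of the norms follows.

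Conversely, let $f\in\A(H)$. By \eqref{tubenorm} and the mean value inequality, the $L^2$ norms of $\p_w^mF$ in $(x',\im w)$ are locally bounded functions of $(y',\re w)$. The Paley--Wiener theorem for tubes \cite[Ch.\ III, Theorem 2.3]{SteinWeiss} gives a representation \eqref{laplace}. By \eqref{plancherel}, $Q$ vanishes for $\lambda\le0$ and \eqref{Q} defines a function $g$ in $L^2$. Then $\mathcal D^m(f-\T g)=0$. Thus $(f-\T g)/z_n$ is, for each $z'$, a polynomial in $z_n^2$. It tends to zero as $z_n\to+\infty$, so $f=\T g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:polytope}]
By Brown's theorem \cite{Brown}, the solution of \eqref{heat} with $L^2$ data is the double layer heat potential of a density $\varphi\in L^2(\p\Omega\times(0,T))$. Each face of $\Omega$ lies in some $\p H_j$. On that face the kernel of the double layer is a constant multiple of the Poisson kernel of $H_j$. Hence $u_g(\cdot,T)=\sum_j\T_jg_j$, where $\T_j$ is the operator $\T$ for $H_j$, and $g_j(p,s)$ is a multiple of $\varphi(p,T-s)$ on the face, extended by zero. By Lemma \ref{L:half}, $\T_jg_j\in\A(H_j)$.

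For the opposite inclusion, we may assume that $\Omega\subset H=\{x_n>0\}$ and $f=\T g$. Write $g=g_1+g_2$, with $g_1$ supported in $s\le T$ and $g_2$ in $s\ge T$. Lemma \ref{L:trace} shows that $\T g_1|_\Omega\in\Rea(\Omega)$. The function
\[
v(x,t)=\int_T^\infty\!\!\int_{\p H}P(x-p,s-T+t)\,g_2(p,s)\,dp\,ds
\]
is caloric in $\R^n\times(0,\infty)$, because by the Cauchy--Schwarz inequality the integral and all its derivatives converge locally uniformly there. Since $v(\cdot,T)=\T g_2$ in $H$, Lemma \ref{L:null} gives $\T g_2|_\Omega\in\Rea(\Omega)$.
\end{proof}

The main step for Theorem \ref{T:general} is to write a holomorphic function in a cone as a superposition of heat kernels with poles near the ball.

\begin{lemma}\label{L:cone}
Let $r,\delta>0$ and let $f$ be bounded and holomorphic in $D=\{|y|+r<|x|\}$. Then there is a caloric function $u$ in $\{|x|>r+3\delta\}\times(-\infty,0]$ with $u(\cdot,0)=f$.
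\end{lemma}
\begin{proof}
If $u$ is caloric, so is $(x_j+2t\p_{x_j})u$, whose value at $t=0$ is $x_ju(\cdot,0)$. The class of functions for which the conclusion holds is therefore a module over the polynomials. In $D$ we have $|z^2|\ge|x|^2-|y|^2\ge r|z|$. Dividing by $(z^2)^{4n}$, we may assume that $|f(z)|\le N|z|^{-4n}$.

For $\zeta=\eta+i\xi$ with $\eta\neq0$ define
\[
\psi(\zeta)=|\eta|-\sqrt{|\xi|^2+\delta^2},\qquad p(\zeta)=(\psi(\zeta)+\delta)\frac\eta{|\eta|}.
\]
The closed set $\{\psi\ge r\}$ is contained in $D$ and has the smooth boundary $\Sigma=\{\psi=r\}$. As $|\eta-p|=\sqrt{|\xi|^2+\delta^2}-\delta\le|\xi|$, we have
\begin{equation}\label{sign}
\re(\zeta-p)^2\le0 .
\end{equation}
Fix $x\in\R^n$ with $|x|>r+3\delta$, so that $\psi(x)>r+2\delta$. In the layer $r\le\psi\le r+\delta$ we have $|p|\le r+2\delta$, and hence $|x-p|\ge\delta$. There the vector $w=\zeta+x-2p$ satisfies
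\[
w\cdot(\zeta-x)=(\zeta-p)^2-(x-p)^2,\qquad\re\big(w\cdot(\zeta-x)\big)\le-\delta^2 .
\]

We recall the Cauchy--Fantappi\`e calculus \cite[Ch.\ IV]{Range}. For a smooth $\C^n$-valued function $\sigma(\zeta)$ put
\[
\Theta[\sigma]=\sum_{j=1}^n(-1)^{j-1}\sigma_j\,d\sigma_1\wedge\dots\wedge\widehat{d\sigma_j}\wedge\dots\wedge d\sigma_n\wedge d\zeta_1\wedge\dots\wedge d\zeta_n .
\]
Then $\Theta[\varphi\sigma]=\varphi^n\Theta[\sigma]$ for scalar $\varphi$. If $\sigma\cdot(\zeta-x)=1$ and $f$ is holomorphic, the form $f\Theta[\sigma]$ is closed. For $\sigma=\overline{(\zeta-x)}/|\zeta-x|^2$, the form $\Theta[\sigma]$ is a nonzero multiple of the Bochner--Martinelli form.

Let $\vartheta\in C^\infty(\R)$ equal $1$ near $r$ and vanish on $[r+\delta/2,\infty)$. On $\{\psi\ge r\}\setminus\{x\}$ take
\[
\sigma=\vartheta(\psi)\frac w{w\cdot(\zeta-x)}+(1-\vartheta(\psi))\frac{\overline{\zeta-x}}{|\zeta-x|^2}.
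\]
For large $\zeta$ we have $|\sigma|+|d\sigma|\le N|\zeta|^2$, so $|f\,\Theta[\sigma]|\le N|\zeta|^{-2n}$. Apply Stokes' theorem in $\{\psi>r,\ |\zeta|<M\}$ minus a small ball around $x$. The integral over $|\zeta|=M$ tends to zero as $M\to\infty$, and we find
\[
f(x)=c\int_\Sigma\frac{f(\zeta)\,\Theta[w]}{\big((x-p)^2-(\zeta-p)^2\big)^n},
\]
with $c$ depending only on $n$.

The form $dw=d\zeta-2dp$ is bounded on $\Sigma$ and does not depend on $x$. Thus $\Theta[w]$ is affine in $x$, with coefficients $O(|\zeta|)$. The area of $\Sigma\cap\{|\zeta|<M\}$ is $O(M^{2n-1})$. It follows that $f$ is a combination, with coefficients $1,x_1,\dots,x_n$, of functions
\[
f_a(x)=\int_\Sigma\frac{a(\zeta)\,dS(\zeta)}{\big((x-p)^2-(\zeta-p)^2\big)^n},\qquad a\in L^1(\Sigma).
\]
It remains to treat $f_a$. When $\re Z>0$, $Z^{-n}$ is a constant multiple of $\int_0^\infty s^{-n-1}e^{-Z/4s}\,ds$. Hence $f_a=c'u(\cdot,0)$, where
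\[
u(x,t)=\int_\Sigma\int_0^\infty a(\zeta)\,s^{-\frac n2-1}e^{(\zeta-p)^2/4s}\,G(x-p,s+t)\,ds\,dS(\zeta),\quad t\le0,
\]
and $G$ is extended by zero to nonpositive times. The extended kernel is caloric away from $x=p$. Since $|x-p|\ge\delta$ and $s+t\le s$, \eqref{key} shows that each derivative of $G(x-p,s+t)$ is bounded by $Ne^{-\delta^2/8s}$. Together with \eqref{sign}, this gives an integrable bound for every derivative of the integrand. Thus $u$ is caloric in $\{|x|>r+3\delta\}\times(-\infty,0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Lemma \ref{L:cone}, with $\delta$ small and after translations in $x$ and $t$, shows that (ii) implies (i).

Assume (i). By Lemma \ref{L:null}, after shrinking $U$ we may suppose that $u$ vanishes for $t\le T/2$. Let $\chi\in C_0^\infty(U)$ equal $1$ near $\overline\Omega$. The function $q=(\p_t-\Delta)(\chi u)$ is bounded, and its spatial support lies in a compact set disjoint from $\overline\Omega$. Cover this set by finitely many balls $B(p_j,r_j)$ such that $B_j=\overline{B(p_j,2r_j)}$ does not meet $\overline\Omega$. Write $q=\sum q_j$, with $q_j(\cdot,t)$ supported in $B(p_j,r_j)$. By Duhamel's formula, $f=\sum f_j$ in $\Omega$, where
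\[
f_j(z)=\int_0^T\!\!\int_{\R^n}G(z-p,s)\,q_j(p,T-s)\,dp\,ds .
\]
If $z\in\E(\R^n\setminus B_j)$ and $|p-p_j|<r_j$, then $|x-p|>|y|+r_j$ and $\re(z-p)^2\ge r_j^2$. By \eqref{key} the kernel is bounded there, so $f_j$ is bounded and holomorphic in $\E(\R^n\setminus B_j)$. This proves (ii).

The last assertion follows from Lemma \ref{L:null} and from the fact that $u_g$ is caloric in $\Omega\times[0,T]$.
\end{proof}

\section{Historical remarks and comments}\label{history}
The first descriptions of reachable states were sufficient conditions on the coefficients of the target in the Dirichlet eigenfunctions. They were obtained by the moment method in \cite{FR} and by transmutation in \cite{EZ}.

The study by holomorphic extension was first carried out for an interval. Martin, Rosier and Rouchon \cite{MRR} showed that reachable states extend to the square $\E(\Omega)$, and that holomorphy in a large enough disc is sufficient. Dard\'e and Ervedoza \cite{DE} proved \eqref{converse}, using duality and complex contours for the Fourier transform of the adjoint state. Hartmann, Kellay and Tucsnak \cite{HKT} placed the reachable space between the Hardy--Smirnov and Bergman spaces of the square. Orsoni \cite{Orsoni} and Kellay, Normand and Tucsnak \cite{KNT} identified it with a sum of Bergman spaces of two sectors. Finally, Hartmann and Orsoni \cite{HO} proved that this sum is the Bergman space of the square.

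For $n\ge2$, Strohmaier and Waters \cite{StW} obtained \eqref{necessary} from layer potentials, and \eqref{converse} for balls from a Wick rotation. Their class of solutions differs from ours, but one passes to our formulation by applying their result in a slightly larger ball and using Lemma \ref{L:null}. Ervedoza and Tendani-Soler \cite{ET} treated lower order and semilinear terms, again in a ball. Theorem \ref{T:rigidity} shows that the restriction to balls in these works is necessary, and not a defect of the methods. Theorems \ref{T:polytope} and \ref{T:general} show that the decomposition into a sum, which in \cite{Orsoni,KNT} was an intermediate stage, is the part of the one-dimensional theory that survives.

We do not invoke the theorems of \cite{EMZ}, which concern variable coefficients and observability. What we share with that paper is the exchange of a fixed radius for a constant $e^{C/t}$, and the form of the weights which measure it. The other tools have the following origins. Lemma \ref{L:half} for $n=1$ is the theorem of Aikawa, Hayashi and Saitoh \cite{AHS}, and the Gaussian integral in $y'$ in its proof is the one behind Bargmann's transform \cite{Bargmann}. Deriving an obstruction for a constant coefficient equation from a plurisubharmonic function which violates a Phragm\'en--Lindel\"of inequality is in the spirit of H\"ormander's work \cite{Hormander73}. The integral formula in Lemma \ref{L:cone} is Leray's. The choice of a Leray map whose denominator is a difference of Gaussian phases is what ties it to the heat equation.

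\section{Appendix}\label{appendix}
This section contains the auxiliary results used above.

\begin{lemma}\label{L:hormander}
Let $\Psi$ be plurisubharmonic on $\C^n$ with Lipschitz constant $L$, and let $\zeta^0\in\C^n$. There is an entire function $F$ such that $F(\zeta^0)=e^{\Psi(\zeta^0)}$ and
\[
|F(\zeta)|\le N(1+|\zeta-\zeta^0|)^{3n}e^{\Psi(\zeta)},\quad\text{with}\ N=N(n,L).
\]
\end{lemma}
\begin{proof}
After a translation, $\zeta^0=0$. We use H\"ormander's extension theorem \cite[Theorem 4.4.3]{Hormander} for the subspace $\{0\}$ and the weight $2\Psi$, whose oscillation on unit balls is bounded in terms of $L$. It gives an entire $F$ with $F(0)=e^{\Psi(0)}$ and
\[
\int_{\C^n}|F|^2e^{-2\Psi}(1+|\zeta|^2)^{-3n}\,dV\le N(n,L).
\]
The pointwise bound follows from the mean value inequality on unit balls.
\end{proof}

The next lemma is a standard consequence of null controllability.

\begin{lemma}\label{L:null}
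Let $\Omega$ be a bounded open set, $U\supset\overline\Omega$ be open and $v$ be caloric in $U\times[T/2,T]$. Then there are an open set $U'$ with $\overline\Omega\subset U'\subset U$ and a caloric function $u$ in $U'\times[0,T]$ such that $u=0$ for $t\le T/2$ and $u(\cdot,T)=v(\cdot,T)$ in $U'$. In particular, $v(\cdot,T)|_\Omega\in\Rea(\Omega)$ when $\Omega$ is a Lipschitz domain.
\end{lemma}
\begin{proof}
Let $\chi\in C_0^\infty(U)$ equal $1$ on an open set $U'\supset\overline\Omega$. Take a ball $B$ containing $\operatorname{supp}\chi$ and a ball $B'\subset B\setminus\operatorname{supp}\chi$. All the equations below are posed in $B\times(T/2,T)$ with zero lateral data.

Write $\chi v=v_1+v_2$, where $v_1$ has zero initial value and source $(\p_t-\Delta)(\chi v)$, and $v_2$ has initial value $\chi v(T/2)$ and no source. The heat equation in $B$ is null controllable in any time with $L^2$ controls supported in $B'$ \cite{LR}. Hence there is a solution $v_3$ with zero initial value, source supported in $B'$ and $v_3(T)=v_2(T)$. Let $u=v_1+v_3$, extended by zero to $t\le T/2$. Its source vanishes in $U'$, so $u$ is caloric in $U'\times[0,T]$, and $u(T)=\chi v(T)$. When $\Omega$ is Lipschitz, $u$ is the solution of \eqref{heat} with $g=u|_{\p\Omega\times(0,T)}$.
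\end{proof}

\begin{lemma}\label{L:trace}
Let $\Omega\subset H=\{x_n>0\}$ be a bounded convex domain, and let $g$ in $L^2(\p H\times(0,\infty))$ vanish for $s>T$. Then $\T g|_\Omega\in\Rea(\Omega)$.
\end{lemma}
\begin{proof}
Assume first that $g\in C_0^\infty(\p H\times(0,T))$. The function
\[
v(x,t)=\int_0^t\!\!\int_{\p H}P(x-p,t-s)\,g(p,T-s)\,dp\,ds
\]
is caloric in $H\times[0,T]$ and continuous up to $\p H$, where it equals $g(p,T-t)$. It vanishes at $t=0$ and $v(\cdot,T)=\T g$. Thus $v$ solves \eqref{heat} with data $v|_{\p\Omega\times(0,T)}$.

The integral $\int_0^\infty P(x,s)\,ds$ is the Poisson kernel of $H$ for the Laplacian. By Minkowski's and Young's inequalities, $\|v(x,\cdot)\|_{L^2(0,T)}$ is at most the harmonic extension to $x$ of the function $p\mapsto\|g(p,\cdot)\|_{L^2(0,T)}$. The surface measure of $\p\Omega\cap H$ gives mass at most $Nr^{n-1}$ to each ball of radius $r$, so it is a Carleson measure in $H$. Carleson's embedding theorem \cite[Ch.\ II, \S2]{Stein} then yields
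\[
\|v\|_{L^2(\p\Omega\times(0,T))}\le N\|g\|_{L^2}.
\]
For each $x\in\Omega$, the value at $(x,T)$ of the solution of \eqref{heat} depends continuously on the boundary data in $L^2$ \cite{FS,Brown}. By \eqref{pointwise}, $\T g(x)$ depends continuously on $g$. The general case follows by density.
\end{proof}

\end{document}
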